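\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}

\title{Budget-feasible Maximum Nash Social Welfare is\\ Almost as Fair as Pareto Optimality Allows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maximizing the \emph{Nash social welfare} (NSW) is a standard way to allocate indivisible goods fairly and efficiently. Wu, Li and Gan (IJCAI 2021) proved that under budget constraints it gives a $1/4$-approximation of envy-freeness up to one good (EF1), and a $(\frac12-5\kappa^{-1/4})$-approximation when every budget is at least $\kappa$ times every cost. We improve the ratio to $\frac12-\frac{1}{2\sqrt\kappa+2}$ for every integer $\kappa\ge1$. The guarantee holds for the strong form of EF1, for which it is exactly tight at every $\kappa$. We also show that no other Pareto optimal rule does substantially better: for every $\kappa\ge4$ there is an instance in which no Pareto optimal allocation is $(\frac12-\frac1{2\sqrt\kappa+10})$-EF1. The best approximation of EF1 compatible with Pareto optimality is therefore $\frac12-\frac1{2\sqrt\kappa}+\Theta(\frac1\kappa)$.
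\end{abstract}

\section{Introduction}

A basic question in resource allocation is how much fairness can be guaranteed without giving up efficiency. For indivisible goods with additive values, Caragiannis et al.~\cite{CKMPSW} gave a satisfying answer. A Max-NSW allocation, which maximizes the product of the agents' values, is both Pareto optimal (PO) and envy-free up to one good (EF1).

Wu, Li and Gan~\cite{WLG} studied this question when items have costs and agents have budgets. An agent then compares her bundle only with those parts of other bundles that she can afford. They proved that a Max-NSW allocation is $\frac14$-EF1, and that the guarantee improves with the budget-cost ratio $\kappa=\min_{i,g}B_i/c_g$: it is at least $\frac3{11}$ for $\kappa\ge2$, and at least $\frac12-5\kappa^{-1/4}$ in general. The last bound has the correct limit, but it exceeds $\frac14$ only when $\kappa>160000$.

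\subsection{Our Results}

We ask how the guarantee really depends on $\kappa$, and whether another PO rule could make better use of large budgets. As in~\cite{WLG}, $\kappa$ is rounded down to an integer.

\medskip
\noindent{\bf Main Result 1.} \emph{For every $\kappa\ge1$, a Max-NSW allocation is $\big(\frac12-\frac1{2\sqrt\kappa+2}\big)$-EF1 and PO.}

\medskip
\noindent
This recovers the ratio $\frac14$ at $\kappa=1$ and improves on~\cite{WLG} for every $\kappa\ge2$. For instance, it gives $\frac13$ at $\kappa=4$ and $\frac5{11}$ at $\kappa=100$, where their guarantee is $\frac3{11}$. We prove it for \emph{strong} EF1, in which one removed item must work for all affordable subsets at once. For strong EF1 the ratio is exactly tight at every $\kappa$. For the notion of~\cite{WLG}, the denominator $2\sqrt\kappa+2$ cannot be increased beyond $2\sqrt\kappa+4$.

When the goods are divisible, there is always a budget-feasible allocation that is envy-free and PO~\cite{BCS}. One might therefore expect some PO rule to approach exact EF1 as the items become small. Our second result shows that none gets past $\frac12$, and that Max-NSW even has the optimal second-order term.

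\medskip
\noindent{\bf Main Result 2.} \emph{For every $\kappa\ge4$, there is an instance in which no PO allocation is $\big(\frac12-\frac1{2\sqrt\kappa+10}\big)$-EF1.}

\paragraph{Technical Novelty.}
The first proof starts from the exchange argument of~\cite{CKMPSW,WLG}. As in~\cite{WLG}, we set aside the envied agent's favorite item, split the envied set into pieces, and try to transfer a piece. The envious agent must discard items to make room for it. We show that the value she discards is a superadditive function of the room needed, up to an error of $1/\kappa$ of her bundle's value. The ideal number of pieces is then $\sqrt\kappa+1$. When this is not an integer, we find either a remainder that can be ignored or a cut that avoids the error.

For the second result we show that Pareto optimality and approximate EF1 together can enforce a choice of one set of goods from a menu. We then design a menu in which every attempt to repair an unfair allocation is dominated by an allocation from another entry of the menu.

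\subsection{Related Work}

The closest work is~\cite{WLG}. To our knowledge its bounds were the best known for general additive valuations. For identical valuations, Gan, Li and Wu~\cite{GLW} proved that Max-NSW is $(1-4\kappa^{-1/4})$-EF1. Max-NSW is $\frac12$-EF1 under matroid constraints~\cite{CES,WCN} and $\frac14$-EF1 under independence systems~\cite{WCN}.

If exact Pareto optimality is not required, budget-feasible allocations that are EF1, also towards the unallocated items, always exist~\cite{BKSS}. They can be computed in polynomial time~\cite{HMZ,LT}, and such allocations retaining half of the optimal Nash welfare (as a geometric mean) exist as well~\cite{BS,LT}. Strong EF1 is the notion used by Dror et al.~\cite{DFS}; its name is from Lim and Teh~\cite{LT}. For submodular valuations, EF1 and PO were recently shown to be incompatible~\cite{MS,CN}. Our proofs do not rely on any of these results.

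\section{Preliminaries}

There are finitely many agents and indivisible items. Item $g$ has a cost $c_g\ge0$. Agent $i$ has a budget $B_i>0$ and a nonnegative additive valuation $v_i$. A set $S$ is \emph{affordable} for $i$ if $c(S)=\sum_{g\in S}c_g\le B_i$. An \emph{allocation} $\mathbf X$ gives each agent $i$ an affordable bundle $X_i$; the bundles are disjoint, and items may remain unallocated. For a positive integer $\kappa$, an instance has \emph{budget-cost ratio at least $\kappa$} if $\kappa c_g\le B_i$ for all $i$ and $g$. We abbreviate $S\cup\{g\}$ and $S\setminus\{g\}$ to $S+g$ and $S-g$.

\begin{definition}[Max-NSW]
An allocation is \emph{Max-NSW} if it maximizes the number of agents with positive value and, subject to this, the product of their values.
\end{definition}

This is the usual convention~\cite{CKMPSW} for instances in which the product of all values is always zero.

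\begin{definition}[EF1]
An allocation is \emph{$\alpha$-EF1} if for all agents $i\ne j$ and every nonempty $S\subseteq X_j$ affordable for $i$, some $g\in S$ satisfies $v_i(X_i)\ge\alpha\, v_i(S-g)$. It is \emph{strongly $\alpha$-EF1} if for all $i\ne j$ with $X_j\neq\emptyset$ there is $g\in X_j$ such that $v_i(X_i)\ge\alpha\, v_i(T)$ for every $T\subseteq X_j-g$ affordable for $i$.
\end{definition}

The strong notion implies the other one: remove its item $g$ from $S$ if $g\in S$, and remove any item otherwise.

\begin{definition}[PO]
An allocation is \emph{PO} if no allocation gives every agent at least as much value and some agent more.
\end{definition}

Every Max-NSW allocation is PO, since a Pareto improvement either increases the number of agents with positive value, or keeps these agents the same and increases their product.

\section{Max-NSW Allocation is $\big(\frac12-\frac1{2\sqrt\kappa+2}\big)$-EF1}

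Throughout this section let $r=\sqrt\kappa$ and $P=r+1$. Note that $\frac12-\frac1{2r+2}=\frac{\kappa}{2\kappa+2r}$.

\begin{theorem}\label{thm:upper}
If the budget-cost ratio is at least $\kappa$, then every Max-NSW allocation is strongly $\big(\frac12-\frac1{2\sqrt\kappa+2}\big)$-EF1.
\end{theorem}

We first show that the theorem is tight for every $\kappa$.

\begin{example}\label{ex:tight}
Take two agents with $B_1=\kappa$ and $B_2=\kappa+1$, an integer $m\ge P^2$, and the following items.
\begin{center}
\begin{tabular}{lcccc}
\toprule
 & number & cost & $v_1$ & $v_2$\\
\midrule
large & $2\kappa$ & $1$ & $1$ & $0$\\
small & $m$ & $1/m$ & $P^2/m$ & $1/m$\\
\bottomrule
\end{tabular}
\end{center}
If agent 1 has no small item, the NSW is at most $\kappa$. If she has a fraction $t>0$ of the small items, she has at most $\kappa-1$ large ones, and the NSW is at most
\[
(\kappa-1+P^2t)(1-t)=\kappa-(1-Pt)^2\le\kappa .
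\]
So it is optimal to give $\kappa$ large items to agent 1 and everything else to agent 2. Whichever item is removed from $X_2$, agent 1 can afford $\kappa-1$ large and $m-1$ small items of the rest. As $m\to\infty$, their value tends to $\kappa-1+P^2=2\kappa+2r$, which matches Theorem~\ref{thm:upper}.

For ordinary EF1, let $S\subseteq X_2$ consist of $\kappa-1$ large items and all small items. Then $v_1(S-g)\ge2\kappa+2r-1$ for every $g$, so the ratio is at most $\frac\kappa{2\kappa+2r-1}\le\frac12-\frac1{2r+4}$.
\end{example}

\subsection{Proof of Theorem~\ref{thm:upper}}

Fix a Max-NSW allocation and agents $i\ne j$ with $X_j\ne\emptyset$. Let $g^*$ be an item of $X_j$ that $j$ values most, and let $T\subseteq X_j-g^*$ be affordable for $i$. We prove that $v_i(T)\le(2+2/r)\,v_i(X_i)$.

If $v_j(X_j-g^*)=0$, then replacing $X_i$ by $T$ does not harm $j$, so $v_i(T)\le v_i(X_i)$ by Pareto optimality. Otherwise $v_j(g^*)>0$. If now $v_i(X_i)=0$, then $v_i(T)=0$, as the same replacement would otherwise increase the number of agents with positive value. In the remaining case write $v=v_i$, $b=v_j$ and $X=X_i$, and rescale so that
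\[
B_i=\kappa,\qquad v(X)=\kappa,\qquad b(X_j-g^*)=P .
\]
Every item now costs at most $1$. Let $\beta=b(g^*)>0$. Add to $X$ dummy items of value $0$ and cost at most $1$ until $c(X)=\kappa$. Add to $T$ dummy items with $c_g=v(g)=0$ and $b(g)\le\beta$ until $b(T)=P$.

For $s\in[0,\kappa]$, the least value that $i$ must discard to free a budget of $s$ is
\[
f(s)=\min\{v(D): D\subseteq X,\ c(D)\ge s\}\le\kappa .
\]
Given $S\subseteq T$, let $i$ discard a set attaining $f(c(S))$ and take $S$ from $j$. Ignoring the dummies, this gives an allocation. Hence $(\kappa-f(c(S))+v(S))(P+\beta-b(S))\le\kappa(P+\beta)$, that is,
\begin{equation}\label{eq:exchange}
v(S)\le f(c(S))+\frac{\kappa\, b(S)}{P+\beta-b(S)} .
\end{equation}

Call an item of $X$ \emph{heavy} if its value exceeds $1$, and \emph{light} otherwise. There are $\kappa-\lambda$ heavy items for some integer $\lambda\ge1$. The light items have total cost at least $\lambda$ and total value at most $\lambda$. The key property of $f$ is the following, which we prove in Section~\ref{sec:super}.

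\begin{lemma}\label{lem:super}
If $s,s'\ge0$ and $s+s'\le\kappa$, then $f(s)+f(s')\le f(s+s')+1$.
\end{lemma}

Define the additive function $d(S)=v(S)-P\,b(S)$ on $T$. Since $\kappa-1+P^2=2\kappa+2r$, our goal is $d(T)\le\kappa-1$.

\begin{lemma}\label{lem:split}
For $U\subseteq T$ with $b(U)=L$ and any integer $p\ge1$,
\[
d(U)\le f(c(U))-1+E_p(L),\qquad\text{where}\quad E_p(L)=p+\frac{\kappa pL}{pP-L+\beta}-PL .
\]
Moreover, {\rm(a)} $E_p(L)\le\frac{P(p-L)^2}{pP-L}$ if $L<pP$, and {\rm(b)} $E_p(L)\le0$ if $p\le L\le p+\beta$.
\end{lemma}

\begin{proof}
Split $U$ into $p$ possibly empty parts by list scheduling~\cite{Graham}: put each item in turn into a part of currently least $b$-value. A part whose last item has $b$-value $x\le\beta$ has $b$-value at most $(L-x)/p+x\le(L-\beta)/p+\beta$. For each part, the denominator in~\eqref{eq:exchange} is thus at least $(pP-L+\beta)/p$. By Lemma~\ref{lem:super}, the $f$-terms of the parts sum to at most $f(c(U))+p-1$. Summing~\eqref{eq:exchange} over the parts gives the inequality.

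For (a), drop $\beta$ from the denominator and simplify using $P^2=\kappa-1+2P$. For (b), the denominator is at least $pr$, so $E_p(L)\le p+rL-PL=p-L\le0$.
\end{proof}

From now on suppose, for contradiction, that $d(T)>\kappa-1$. We first show that $\beta$ must be small.

\begin{claim}\label{cl:small}
We have $\kappa\ge2$, $d(T)\le\kappa-\frac34$ and $\beta\le\min\{\frac1{4r},\frac18\}$.
\end{claim}

\begin{proof}
Let $q\ge1$ be the integer nearest to $r$, and let $\delta=q-r$, so that $|\delta|<\frac12$. By Lemma~\ref{lem:split},
\[
0<d(T)-(\kappa-1)\le E_{q+1}(P)\le\delta^2/q\le\tfrac14 .
\]
This gives the first two statements. The inequality $E_{q+1}(P)>0$ rearranges to
\begin{equation}\label{eq:beta}
\beta<\frac{P\delta^2}{Pr-\delta}.
\end{equation}
The right side is at most $\frac1{4r}$ provided that $\delta\le Pr(1-4\delta^2)$. This is clear if $\delta\le0$. If $\delta>0$, then $r>q-\frac12$ and the integrality of $\kappa$ give $\kappa\ge q^2-q+1$, and so
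\[
Pr(1-4\delta^2)\ge 2r\big(\tfrac12-\delta\big)\ge r^2-\big(q-\tfrac12\big)^2\ge\tfrac34>\delta .
\]
Thus $\beta\le\frac1{4r}$, which is at most $\frac18$ for $\kappa\ge4$. For $\kappa=2$ and $\kappa=3$, the right side of~\eqref{eq:beta} is less than $0.11$ and $0.05$, respectively.
\end{proof}

Sort $T$ in nondecreasing order of $d$, and let $S$ be the shortest prefix with $b(S)\ge1$. Then $b(S)\le1+\beta$.

\paragraph{Case 1: $d(S)\le0$.}
Let $p=\lfloor P\rfloor$, and let $Q$ be the longest prefix with $b(Q)\le P-p$. Then $Q\subseteq S$. We have $d(Q)\le0$, since otherwise all later items would have positive $d$, giving $d(S)>0$. Also $p\le b(T\setminus Q)\le p+\beta$. Lemma~\ref{lem:split}(b) gives $d(T)\le d(T\setminus Q)\le\kappa-1$, a contradiction.

\paragraph{Case 2: $d(S)>0$.}
Let $\gamma=\max_{g\in S}d(g)>0$. At least $(P-1-\beta)/\beta\ge4\kappa-1$ items of $T$ lie outside $S$, and each has $d(g)\ge\gamma$. Hence $(4\kappa-1)\gamma\le d(T)\le\kappa-\frac34$, and $\gamma\le\frac14$.

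Let $s=c(S)$. Lemma~\ref{lem:split}(b) with $p=1$ shows that $f(s)>1$. So $s>0$, and every light item costs less than $s$. We claim that some $Z\subseteq X$ satisfies
\[
s/2\le c(Z)\le s .
\]
Indeed, the items of $X$ that cost at most $s$ have total cost at least $s$: they include all of $X$ if $s\ge1$, and all light items if $s<1$. If one of them costs at least $s/2$, take it alone. Otherwise collect them one by one until their cost reaches $s/2$.

Now reorder $S$ by nonincreasing $b(g)/c_g$, with zero-cost items first. Let $Q+g$ be the shortest prefix of cost at least $c(Z)$, where $g$ is its last item. Then $b(Q+g)\ge b(S)\,c(Z)/s\ge\frac12$, so $\frac38\le b(Q)\le1+\beta$. Put $U=T\setminus(Q+g)$ and $L=b(U)\ge r-\beta$. Since $c(Q)\le c(Z)$ and $c(U)\le c(X\setminus Z)$,
\[
f(c(Q))+f(c(U))\le v(Z)+v(X\setminus Z)=\kappa .
\]
This cut therefore avoids the error term of Lemma~\ref{lem:super}. Applying Lemma~\ref{lem:split} to $Q$ and $U$ gives, for every $p\geq 1$,
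\begin{equation}\label{eq:final}
d(T)=d(Q)+d(g)+d(U)\le\kappa-2+\tfrac14+E_1(b(Q))+E_p(L).
\end{equation}
For $p\ge2$ we have $E_p(L)\le(p-L)^2$, because $L\le P$. For $y\in[1,1+\beta]$ we have $E_1(y)\le0$. For $y\in[0,1]$ we have $E_1(y)\le2(1-y)^2/(2-y)$, and this bound decreases in $y$.

If $L\ge\frac32$, choose $p\ge2$ with $|p-L|\le\frac12$. Then $E_1(b(Q))+E_p(L)\le\frac{25}{52}+\frac14<\frac34$. If $L<\frac32$, choose $p=2$. Here $L\ge\sqrt2-\frac18>\frac54$ and $b(Q)\ge P-L-\beta>\frac34$, so $E_1(b(Q))+E_2(L)\le\frac1{10}+\frac9{16}<\frac34$. Either way,~\eqref{eq:final} gives $d(T)<\kappa-1$, a contradiction. \qed

\paragraph{Remark.}
The proof uses the bound $c_g\le B_i/\kappa$ only for items in $X_i$. For $\kappa=1$ this bound is automatic, so the $\frac14$ guarantee of~\cite{WLG} is recovered with no assumption on the costs.

\subsection{Proof of Lemma~\ref{lem:super}}\label{sec:super}

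Let $D$ attain $f(s+s')$. It suffices to find $D_1,D_2\subseteq X$, not necessarily disjoint, with $c(D_1)\ge s$, $c(D_2)\ge s'$ and $v(D_1)+v(D_2)\le v(D)+1$. Let $\Lambda$ be the set of light items and $\ell=c(D\cap\Lambda)$. Let $A$ be an inclusion-maximal set of heavy items of $D$ with $c(A)\le s$. If $c(A)=s$, take $D_1=A$ and $D_2=D\setminus A$. So assume $c(A)<s$.

\paragraph{Case 1: $c(A)+\ell\ge s$.}
Add light items of $D$ to $A$ until the cost first reaches $s$. Call the result $D_1$ and its last item $e$. Then $D_2=(D\setminus D_1)+e$ costs at least $s'$, and only the light item $e$ is counted twice.

\paragraph{Case 2: $c(A)+\ell<s$.}
As $c(D)\ge s$, there is a heavy item $e\in D\setminus A$. Put $D^-=A\cup(D\cap\Lambda)$ and $D^+=A+e$. By the maximality of $A$,
\[
c(D^-)<s<c(D^+),\qquad c(D^+)-c(D^-)\le1-\ell .
\]
In particular $\ell<1$. Partition $\Lambda\setminus D$ into as few groups of value at most $1$ as possible. Any two groups have total value above $1$, and $v(\Lambda)\le\lambda$, so there are at most $2\lambda$ groups. Their total cost is at least $\lambda-\ell\ge\lambda(1-\ell)$. Some group $Z$ therefore costs at least $(1-\ell)/2$, and so $s-c(D^-)\le c(Z)$ or $c(D^+)-s\le c(Z)$. In the first case take $D_1=D^-\cup Z$ and $D_2=D\setminus D^-$. In the second take $D_1=D^+$ and $D_2=(D\setminus D^+)\cup Z$. \qed

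\section{No PO Rule is Substantially Fairer}

Example~\ref{ex:tight} limits only the Max-NSW rule. We now construct instances in which every PO allocation is nearly as unfair.

\begin{theorem}\label{thm:lower}
For every integer $\kappa\ge4$, there is an instance with budget-cost ratio at least $\kappa$ in which no PO allocation is $\big(\frac12-\frac1{2\sqrt\kappa+10}\big)$-EF1.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:lower}}

We pass through an auxiliary model in which some of the goods are chosen from a menu.

\begin{definition}[Menu instance]
A \emph{menu instance} has agents with budgets, a finite set of indivisible \emph{bricks} of cost $1$, and finitely many disjoint \emph{kits}. A kit is a finite set of divisible \emph{goods} with positive integer costs. Values are nonnegative and additive, and a fraction of a good has proportional cost and value. An \emph{outcome} selects one kit and gives the agents disjoint affordable bundles made of bricks and fractions of that kit's goods.

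Let $z_a$ be the value that agent $a$ receives. The outcome is \emph{dominated} if another outcome gives every agent strictly more. It is \emph{$R$-unfair} if there are agents $i\neq j$ and a part $S$ of $j$'s bundle, affordable for $i$, that is worth more than $Rz_i$ to $i$ after her most valuable brick in $S$, if any, is removed.
\end{definition}

\begin{lemma}\label{lem:simulate}
Let $R\ge1$. Suppose that a menu instance has all budgets at least $\kappa$, and that each of its outcomes is dominated or $R$-unfair. Then some ordinary instance with budget-cost ratio at least $\kappa$ has no allocation that is PO and $\frac1R$-EF1.
\end{lemma}

\begin{lemma}\label{lem:menu}
Let $\kappa\ge4$, $K=\lceil(\sqrt\kappa+3)^2\rceil$ and $2\le R<2+\frac2{\sqrt K}-\frac1K$. There is a menu instance with all budgets at least $\kappa$ in which every outcome is dominated or $R$-unfair.
\end{lemma}

The lemmas are proved in the next two subsections. Since $5\le\sqrt K\le\sqrt\kappa+3.1$, we have
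\[
\frac2{\sqrt K}-\frac1K>\frac2{\sqrt K+0.9}\ge\frac2{\sqrt\kappa+4}.
\]
So both lemmas apply with $R=2+\frac2{\sqrt\kappa+4}$, for which $\frac1R=\frac12-\frac1{2\sqrt\kappa+10}$. This proves Theorem~\ref{thm:lower}. \qed

\subsection{Proof of Lemma~\ref{lem:simulate}}

Call the $n$ agents of the menu instance \emph{original}. By copying a kit and adding worthless goods if needed, we may assume that there are at least two kits and that all have the same total cost $C$. Let $V$ bound each original agent's total value for all bricks and kits. For every $\delta\in(0,1)$ we build an ordinary instance, using an integer $m$ chosen below. It contains the original agents, the bricks, and the following.

\paragraph{Grains and tokens.}
Cut each good into equal indivisible \emph{grains} of cost $1/m$, so that every kit has $Cm$ grains. Between the grains of every two kits, place $\lceil2/\delta^2\rceil$ perfect matchings with the following property:
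\begin{quote}
$(*)$\quad Any two sets of at least $\delta Cm$ grains, taken from two different kits, are joined by an edge.
\end{quote}
Such matchings exist by the standard random construction of expanders (cf.~\cite{Pinsker}). A uniformly random matching misses a given pair of sets with probability at most $(1-\delta)^{\delta Cm}\le e^{-\delta^2Cm}$. For two given kits, the failure probability is therefore at most $4^{Cm}e^{-2Cm}<1$. The resulting multigraph is regular, and its degree $\Delta$ does not depend on $m$. For each edge create a \emph{token} of cost $1/(m\Delta)$.

\paragraph{Helpers.}
Each grain has its own \emph{helper}, an agent with budget $\kappa+1/m$. Each helper has $\kappa$ \emph{fillers}, which are new items of cost $1$. She values her grain at $\Delta$, each token incident to it at $1$, and each of her fillers at $2\Delta$. All other items introduced so far are worthless to her. Tokens and fillers are worthless to the original agents.

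A helper who lacks one of her fillers gets at most $2\Delta\kappa$ from these items. One who has all her fillers has a remaining budget of $1/m$. Her value from these items is thus an integer that is at most $U=2\Delta\kappa+\Delta$. It equals $U$ exactly when she has her fillers together with either her grain or all its incident tokens. In that case we call her \emph{satisfied}.

\paragraph{Coins.}
Let $A=\lceil R(U+1)\rceil+1$, $A'=R(U+2A)+1$ and $\eta=\delta/A'$. Create $A$ \emph{coins} per agent, counting the helpers. A coin has cost $0$, value $1$ to every helper, and value $\eta$ to every original agent. Finally let $H=n\lceil(V+1)/\eta\rceil$, which does not depend on $m$, and choose $m\ge H/\delta$.

\medskip
All costs are at most $1$ and all budgets are at least $\kappa$. Suppose that for every $\delta$ this instance has an allocation $\mathbf X^\delta$ that is PO and $\frac1R$-EF1.

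\begin{claim}
In $\mathbf X^\delta$, each original agent gets value at most $\delta$ from coins, and fewer than $H$ helpers are unsatisfied.
\end{claim}

\begin{proof}
By Pareto optimality all coins are allocated, so some agent has at least $A$ coins. By $\frac1R$-EF1, every helper has value at least $(A-1)/R\ge U+1$, and hence holds a coin. At least half of the agents are helpers, so some helper has at most $2A$ coins and value at most $U+2A$. Applying $\frac1R$-EF1 to her shows that no original agent has more than $A'$ coins. This is the first statement.

Suppose that at least $H$ helpers are unsatisfied. Take back all items other than coins, and give every helper her fillers and her grain. Collect one coin from each of $H$ previously unsatisfied helpers, and divide these coins equally among the original agents. No helper is worse off. Each original agent loses at most $V$ and gains at least $V+1$. This contradicts Pareto optimality.
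\end{proof}

If an original agent holds a grain whose helper is satisfied, then that helper holds all the incident tokens. No two such grains are adjacent. By $(*)$ and the claim, there is a kit such that the original agents hold at most $\delta Cm+H\le2\delta Cm$ grains of each other kit. Keeping only their bricks and their grains of this one kit gives an outcome $\mathbf Y^\delta$ of the menu instance. The grains dropped from each other kit cost at most $2\delta C$ in total. Hence each original agent's values in $\mathbf X^\delta$ and $\mathbf Y^\delta$ differ by $O(\delta)$, with a constant depending only on the menu instance.

Choose a sequence $\delta\to0$ along which the kit and the assignment of bricks are fixed and $\mathbf Y^\delta$ converges to an outcome $\mathbf Y$. Note that $m\to\infty$.

Suppose that $\mathbf Y$ is dominated by an outcome $\mathbf Y'$. Give the original agents their bundles in $\mathbf Y'$, rounded down to whole grains. Give each helper of the kit selected by $\mathbf Y'$ her incident tokens; this is possible because no edge lies inside a kit. Give every other helper her grain, and all helpers their fillers. Leave the coins as in $\mathbf X^\delta$. All helpers are now satisfied, and for small $\delta$ every original agent is strictly better off than in $\mathbf X^\delta$. This contradicts Pareto optimality.

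So $\mathbf Y$ is $R$-unfair, with witnesses $i,j,S$. Let $S^\delta\subseteq X_j^\delta$ contain the bricks of $S$ and, for each good, as many of $j$'s grains as possible without exceeding the amount in $S$. Then $S^\delta$ is affordable for $i$ and converges to $S$, while the value of a single grain tends to $0$. For small $\delta$ we get $v_i(S^\delta-g)>R\,v_i(X_i^\delta)$ for all $g\in S^\delta$. This contradicts $\frac1R$-EF1. \qed

\paragraph{Remark.}
Zero costs are not essential. In our application all costs and budgets are multiples of $1/(m\Delta)$. Giving the coins positive costs with a total below this unit, and adding that total to every budget, leaves the affordable sets unchanged.

\subsection{Proof of Lemma~\ref{lem:menu}}

We define a welfare function $W$ and create one kit for each point of a fine grid just above the surface $W=n$. Outcomes below the surface will be dominated or unfair, and outcomes that reach it will be unfair. Bricks reproduce the effect of the large items in Example~\ref{ex:tight}. Since bricks are available with every kit, we add agents who compete for the bricks that a kit is not meant to use. Let
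\[
\mu=1+\frac1{\sqrt K},\qquad\theta=\frac1{\kappa\mu^2}.
\]
Then $R<1+\mu^2-2/K<3$. Also $\sqrt K/\mu^3>\sqrt K-3\ge\sqrt\kappa$, so $\mu^4/K<\theta$. Let $\eps>0$ be sufficiently small in terms of $\kappa$ and $R$. In particular, assume
\[
\eps\le1/\kappa,\qquad \eps^2\le\mu^3/K,\qquad \mu^4/K\le(1-\eps)\theta .
\]
Constants in $O(\cdot)$ depend only on $\kappa$.

\paragraph{Agents and bricks.}
Agents 1 and 2 are \emph{principals} and have budget $K$. A \emph{level} is a positive multiple of $\eps^3$ that is at most $\mu^3$. For each principal $i$ and level $\ell$ there are $2K-1$ bricks of \emph{type} $(i,\ell)$, each worth $\ell/K$ to $i$ and $\eps^2$ to the other principal. So no brick is worth more than $\mu^3/K$ to a principal. Every brick has three \emph{guards} of its own. A guard has budget $\kappa$, values her brick at $\theta$, and values all other bricks at $0$. Let $n$ be the number of agents. Then $n\ge1/\eps$, and there are fewer than $n/3$ bricks.

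\paragraph{Targets.}
For a nonnegative vector $u$ indexed by the agents, define
\[
\Psi(u_1,u_2)=\min_{1/\mu\le w\le\mu}\Big(wu_1+\frac{u_2}w\Big),\qquad W(u)=\Psi(u_1,u_2)+\sum_{\text{guards }G}u_G .
\]
The function $\Psi$ is symmetric, nondecreasing and $\mu$-Lipschitz in each argument. It is at least $2\sqrt{u_1u_2}$ and at least $(u_1+u_2)/\mu$. Call $u$ a \emph{target} if $u_1$ and $u_2$ are multiples of $\eps^3$, each $u_G-\theta$ is a nonnegative multiple of $\eps^3/n$, and
\[
n\le W(u)\le n+4\eps^3 .
\]
There are finitely many targets.

\begin{claim}\label{cl:kit}
For every target $u$ there is a kit, with nonnegative prices on its goods, such that:
\begin{enumerate}
\item[(i)] some outcome with this kit has value vector $u$;
\item[(ii)] every outcome with this kit whose value vector $z$ satisfies $W(z)\ge n$ is $R$-unfair;
\item[(iii)] every guard values each good of the kit at no less than $1-\eps$ times its price, and in every outcome with this kit the allocated goods have total price at least $W(z)-\theta n/3-O(1)$.
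\end{enumerate}
\end{claim}

The prices are used only in the analysis. We first deduce the lemma, taking these kits as the menu.

Let $z$ be the value vector of an outcome that is not dominated. Obtain $z^+$ from $z$ by replacing each guard's value $z_G$ with $\max\{z_G,\theta\}$. Suppose that $W(z^+)\le n$. Increase one guard's coordinate until $W=n$, and then round every coordinate strictly up to the next grid point. The rounding increases $W$ by at most $(2\mu+1)\eps^3\le4\eps^3$. We obtain a target that exceeds $z$ in every coordinate, which by (i) is impossible. Hence $W(z^+)>n$. If $z=z^+$, the outcome is $R$-unfair by (ii).

Otherwise some guard $G$ has $z_G<\theta$. Since $W(z)>n-\theta n$, the allocated goods have price at least $(1-\frac43\theta)n-O(1)$ by (iii). Divide the goods of each principal into $K$ identical shares, and regard the goods of each guard as one share. Each of these $n-2+2K$ shares is affordable for $G$. By averaging and (iii), one of them is worth at least $1-\frac43\theta-O(\eps)$ to her. This exceeds $R\theta$, because
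\[
\Big(R+\frac43\Big)\theta<\frac{\mu^2+7/3}{\kappa\mu^2}<\frac{10}{3\kappa}<1 .
\]
As $z_G<\theta$, that share belongs to another agent, and the outcome is $R$-unfair. It remains to prove the claim.

\begin{proof}[Proof of Claim~\ref{cl:kit}]
Let $w$ attain the minimum in $\Psi(u_1,u_2)$. Set $w_1=w$, $w_2=1/w$, and $w_G=1$ for every guard. Call $I_a=w_au_a$ the \emph{income} of agent $a$. The incomes sum to $W(u)$. So the largest income $I^*$ is at least $1$, and the poorest guard has income at most $(n+4\eps^3)/(n-2)\le\mu$.

The kit will consist of goods $h_a$, where $h_a$ is meant for agent $a$. We describe an \emph{intended outcome} and define $v_a(h_a)$ so that $a$ receives exactly $u_a$ in it. This gives (i). For a guard, the value so defined is nonnegative because $u_G\ge\theta$. Prices are denoted by $p$, and we also put prices on bricks. Unless stated otherwise, a guard other than $a$ values $h_a$ at $(1-\eps)p(h_a)$, and a principal other than $a$ values it at $0$.

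\medskip
\noindent{\bf Case 1: some guard has income at most $I^*/\mu^2$, or some principal has income at most $I^*/3$.}
If there is such a guard, let $i$ be the poorest guard. Otherwise $I^*<\mu^3$, and we let $i$ be such a principal. Either way $I_i\le\mu^3$. Let $j\ne i$ have income $I^*$.

In the intended outcome each agent $a$ receives $h_a$, and each brick goes to one of its guards other than $i$ and $j$. The good $h_i$ costs $B_i$, the good $h_j$ costs $\kappa$, and all other goods cost $1$, so this outcome respects the budgets. Every brick has price $\theta$. Set $p(h_i)=0$, and $p(h_a)=w_av_a(h_a)$ for $a\ne i$. Thus $p(h_j)=I^*$, and all prices sum to $W(u)-I_i$. The one exceptional value is given by
\[
w_iv_i(h_j)=\kappa I_i/B_i+(1-\eps)I^* .
\]
For every brick or good $g$ we have
\begin{equation}\label{eq:dual}
w_av_a(g)\le p(g)\quad(a\ne i),\qquad w_iv_i(g)\le(1-\eps)p(g)+c_gI_i/B_i .
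\end{equation}
For a principal and a brick this follows from $\mu^4/K\le(1-\eps)\theta$. For a guard $i$ and her own brick it follows from $I_i/B_i\ge\theta/\kappa\ge\eps\theta$. The other cases hold by definition. Since $W(z)\le\sum_aw_az_a$ and $I_i=O(1)$, property (iii) follows.

Consider an outcome with $W(z)\ge n$. Let $\pi$ be the price of $i$'s bundle, and let $t$ be the fraction of $h_j$ that $j$ does not hold. For $a\notin\{i,j\}$ we also have $w_av_a(h_j)\le(1-\eps)p(h_j)$. Summing~\eqref{eq:dual} over the bundles therefore gives
\[
n\le W(z)\le W(u)-\eps\max\{\pi,\,tI^*\}.
\]
So $\pi,t\le4\eps^2$, and $w_iz_i\le I_i+4\eps^2$. Let $S$ be the part of $h_j$ that $j$ holds, which is affordable for $i$. With $x=I_i/I^*$,
\[
\frac{w_iv_i(S)}{I_i+4\eps^2}\ge(1-4\eps^2)\,\frac{\kappa x/B_i+1-\eps}{x+4\eps^2}.
\]
If $i$ is a guard, then $B_i=\kappa$ and $x\le\mu^{-2}$, so this is at least $1+\mu^2-O(\eps)$. If $i$ is a principal, then $x\le\frac13$, so it is at least $3-O(\eps)$. Both bounds exceed $R$, which proves (ii).

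\medskip
\noindent{\bf Case 2: otherwise.}
Now every guard has $u_G>\mu^{-2}=\kappa\theta$, and both principals have incomes in $(\frac13,\mu^3)$. Name the principals $i,j$ so that $\ell:=u_i\le u_j$. Then $w_i=\min\{\mu,\sqrt{u_j/\ell}\}\ge1$. Hence $\frac1{3\mu}<\ell<\mu^3$ and $\frac13<u_j<\mu^4$. In particular, $\ell$ is a level. Call the bricks of type $(i,\ell)$ \emph{free} and give them price $0$. All other bricks have price $\theta$.

There is no good $h_i$. In the intended outcome, $i$ receives $K$ free bricks and $j$ receives the other $K-1$. Every other brick goes to one of its guards, and each $a\ne i$ receives $h_a$. The costs and prices are as follows, and they make this outcome respect the budgets.
\begin{center}
\begin{tabular}{lcc}
\toprule
good & cost & price\\
\midrule
$h_G$, for a guard $G$ of a free brick & $\kappa$ & $u_G-\kappa\theta$\\
$h_G$, for any other guard $G$ & $1$ & $v_G(h_G)$\\
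$h_j$ & $1$ & $0$\\
\bottomrule
\end{tabular}
\end{center}
Write $y=v_j(h_j)=u_j-(K-1)\eps^2\ge\frac14$. The one exceptional value is
\[
v_i(h_j)=(1-\eps)\mu^2\ell\,y/u_j=\mu^2\ell-O(\eps).
\]

A guard of a free brick values each brick or good $g$ at most at $p(g)+\theta c_g$. Any other guard values it at most at $p(g)$. So in every outcome the guards' total value is at most the price of their bundles plus $3(2K-1)\kappa\theta$. The principals' values are $O(1)$, so (iii) follows. The bound on the guards' value holds with equality in the intended outcome, where they hold everything of positive price. Consequently, in an outcome in which the principals hold $e$ bricks that are not free,
\begin{equation}\label{eq:guards}
\sum_Gz_G\le\sum_Gu_G-\theta e .
\end{equation}

Suppose that in this outcome $j$ holds $K-1+s$ free bricks and a fraction $1-t$ of $h_j$. By her budget, the integer $s$ is at most $1$, and $s\le0$ if $t<1$. Let $z_i'$ and $z_j'$ be the principals' values without the bricks that are not free. Then $z_j'=u_j-ty+s\eps^2$. We show that some $\omega\in[1/\mu,\mu]$ satisfies
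\begin{equation}\label{eq:principals}
\omega z_i'+\frac{z_j'}\omega\le\Psi(\ell,u_j)+\frac{s\eps^2-\eps ty}\omega .
\end{equation}
If $i$ holds none of $h_j$, then $z_i'\le\ell$, and $\omega=w_i$ works. Otherwise she can afford at most $K-1$ bricks, so $z_i'\le(1-1/K)\ell+t\,v_i(h_j)$. Take $\omega=\min\{\mu,\mu^{-1}\sqrt{u_j/\ell}\}$. Then $\omega\,v_i(h_j)\le(1-\eps)y/\omega$, so it suffices to check that
\[
\omega\Big(1-\frac1K\Big)\ell+\frac{u_j}\omega\le\Psi(\ell,u_j).
\]
If $\omega=\mu$, then also $w_i=\mu$, and this is immediate. If not, the left side equals
\[
\sqrt{\ell u_j}\,\Big(\frac{1-1/K}\mu+\mu\Big)=2\sqrt{\ell u_j}\le\Psi(\ell,u_j).
\]
This proves~\eqref{eq:principals}.

Each of the $e$ omitted bricks adds at most $\mu^4/K\le(1-\eps)\theta$ to $\Psi$. If $W(z)\ge n$, then~\eqref{eq:guards} and~\eqref{eq:principals} therefore give
\[
\eps\theta e+\frac{\eps ty}\omega\le4\eps^3+\frac{s\eps^2}\omega .
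\]
Since $s\le1$, for small $\eps$ this forces $e=0$ and $t=O(\eps)$. Then $t<1$, so $s\le0$. The left side is nonnegative, so $s\ge-4\mu\eps>-1$, and hence $s=0$.

It follows that $z_i\le\ell+O(\eps)$, while $j$ holds $K-1$ free bricks and almost all of $h_j$. This set is affordable for $i$. After one brick is removed, it is worth at least
\[
\frac{K-2}K\,\ell+\mu^2\ell-O(\eps)=\Big(1+\mu^2-\frac2K\Big)\ell-O(\eps)
\]
to her. As $\ell>\frac1{3\mu}$ and $R<1+\mu^2-2/K$, this exceeds $Rz_i$ for small $\eps$. This proves (ii), and completes the proofs of the claim and of Lemma~\ref{lem:menu}.
\end{proof}

\section{Discussion and Future Directions}

We determined the exact strong EF1 guarantee of Max-NSW for every integer budget-cost ratio. We also showed that for $\kappa\ge4$, under either EF1 notion, the best guarantee of any PO rule has the form
\[
\frac12-\frac1{2\sqrt\kappa+c(\kappa)}\qquad\text{with}\quad 2\le c(\kappa)\le10 .
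\]
So Max-NSW is within $O(1/\kappa)$ of the best PO rule.

Several questions remain. First, we have not determined $c(\kappa)$, and so we do not know whether Max-NSW is exactly optimal for these $\kappa$. Most of the gap arises because our principals need a slightly larger budget than the guards. Second, under ordinary EF1 the corresponding constant for Max-NSW itself lies between $2$ and $4$, by Theorem~\ref{thm:upper} and Example~\ref{ex:tight}, and its exact value is open. Finally, the instances of Theorem~\ref{thm:lower} have many more than $\kappa$ agents. It would be interesting to know whether, for a fixed number of agents, some PO rule approaches exact EF1 as $\kappa\to\infty$.

\end{document}
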